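\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Smallest filling sets of curves on surfaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of simple closed curves which fill a surface and pairwise intersect at most $K$ times, for every $K\ge1$ and every surface of finite type and negative Euler characteristic, orientable or not. On an orientable surface of genus $g$ with $K$ odd, the answer is governed by the Tur\'an graph with $2g+1$ parts. In the remaining cases it is given by an Euler characteristic count. The only exceptions occur in genus two.
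\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of simple closed curves needed to fill a surface when no two of them may intersect more than $K$ times. Such a collection is called a \emph{$K$-filling set} (see Section \ref{sec:prelim} for definitions). We find the size of a smallest one for all $K$ and all surfaces of finite type and negative Euler characteristic.

The problem was introduced by Anderson, Parlier and Pettet \cite{APP}, as a topological model for filling sets of systoles. They showed that on a closed orientable surface of genus $g$ the answer is $N$ or $N+1$, where $N$ is the least integer with $K\binom N2\ge 2g-1$. Chang, Chen and Shen \cite{CCS} recently proved that it is $N$, unless $g=2$ and $K\in\{1,3\}$.

Fanoni and Parlier \cite{FP} considered orientable surfaces with punctures, and discovered that the parity of $K$ then matters. For even $K$ they found the answer in genus $0$ and $1$, and found it up to an additive constant in higher genus. For odd $K$ they gave a lower bound involving the largest number of distinct curves on the closed surface which pairwise intersect at most $K$ times, a quantity whose value is not known in general. They had a matching construction for odd $K$ only when $g=K=1$.

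Our main result gives the exact answer in all of these cases. Let $t_r(n)$ be the number of edges of the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible. If $s$ is the remainder of $n$ modulo $r$, then
\[
t_r(n)=\Big(1-\frac1r\Big)\frac{n^2}{2}-\frac{s(r-s)}{2r}.
\]
Set
\[
I_{g,K}(n)=\begin{cases}K\binom n2 & \text{if $K$ is even,}\\[3pt]
(K-1)\binom n2+t_{2g+1}(n)&\text{if $K$ is odd.}\end{cases}
\]

\begin{thm}\label{thm:main}
Let $S$ be an orientable surface of genus $g\ge0$ with $p\ge0$ punctures and $\chi(S)<0$, and let $K\ge1$. If $g=0$, assume that $p\ge4$ and $K\ge2$. Let $N$ be the least positive integer such that
\begin{equation}\label{eq:main}
I_{g,K}(N)\ \ge\ 2g-2+\max\{p,1\}.
\end{equation}
Then a smallest $K$-filling set on $S$ has exactly $N$ curves, unless $g=2$, $p\le1$ and $K\in\{1,3\}$, in which case it has exactly $N+1$ curves.
\end{thm}

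The assumption in genus $0$ only excludes cases with no $K$-filling set at all. The case $p=0$ of Theorem \ref{thm:main}, and with it the case $p=1$, is the theorem of \cite{CCS}; our proof is independent of theirs. By asking when the answer is $2$, one also recovers the minimal intersection numbers of filling pairs, due to Aougab and Huang \cite{AH}, Aougab and Taylor \cite{AT} and Jeffreys \cite{Jef}. The growth rate can be read off uniformly in all three parameters.

\begin{cor}\label{cor:growth}
In the setting of Theorem \ref{thm:main}, let $T=2g-2+\max\{p,1\}$. Put $\kappa=K$ if $K$ is even and $\kappa=K-\frac1{2g+1}$ if $K$ is odd. The size $n$ of a smallest $K$-filling set satisfies
\[
\sqrt{2T/\kappa}\ \le\ n\ <\ \sqrt{2T/\kappa}+2 .
\]
In particular, for $K=1$ and fixed $g\ge1$, we have $n\sim\sqrt{(2+1/g)\,p}$ as $p\to\infty$.
\end{cor}

Our second theorem shows that both the dependence on parity and the exceptions disappear on nonorientable surfaces. For filling pairs on such surfaces, see Das, Pal and Sanki \cite{DPS}.

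\begin{thm}\label{thm:nonor}
Let $S$ be a nonorientable surface with $h\ge1$ crosscaps, $p\ge0$ punctures and $\chi(S)<0$, and let $K\ge1$. A smallest $K$-filling set on $S$ has exactly $N$ curves, where $N$ is the least positive integer such that
\[
K\binom N2\ \ge\ h-2+\max\{p,1\}.
\]
\end{thm}

Section \ref{sec:prelim} fixes terminology and reduces the problem to one about curves on closed surfaces. Theorem \ref{thm:main} and Corollary \ref{cor:growth} are proved in Section \ref{sec:main}. The lower bound combines the Euler characteristic count of \cite{APP} with homology modulo $2$ and Tur\'an's theorem. For the upper bound we prescribe how often each pair of curves crosses, and let the surface vary. We realize the prescribed numbers once in small genus and once in the largest possible genus, and then show that every genus in between occurs. This strategy is borrowed from the theory of graph embeddings, in particular from the work of Duke \cite{Duke} and Xuong \cite{Xuong}. Their results do not apply directly, since our graphs must remain unions of transverse simple curves. Section \ref{sec:nonor} contains the proof of Theorem \ref{thm:nonor}.

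\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is obtained by removing $p\ge0$ points from a closed connected surface $\Sb$. We assume that $\chi(S)<0$ and that $S$ is not the thrice-punctured sphere. We write
\[
T=\max\{p,1\}-\chi(\Sb)\ \ge 1 .
\]
This is the right-hand side of the inequality in each of the two theorems.

A simple closed curve on $S$ is \emph{essential} if it bounds neither a disk, nor a once-punctured disk, nor a M\"obius band. A collection of essential curves in pairwise minimal position \emph{fills} if each complementary component is a disk or a once-punctured disk. It is a \emph{$K$-filling set} if in addition its curves are pairwise nonhomotopic and pairwise intersect at most $K$ times.

We use two standard facts (see \cite{FM}, and \cite{HS} for curves on arbitrary surfaces). First, two transverse simple closed curves are in minimal position if they form no \emph{bigon}, that is, no embedded disk in $S$ bounded by one arc of each. Second, a collection in minimal position fills if and only if the corresponding geodesics in a finite area hyperbolic metric do. In particular, a repeated homotopy class may be discarded from a filling collection.

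A \emph{configuration} on a closed connected surface $\Sigma$ is a family of $n\ge2$ transverse simple closed curves $\gamma_1,\dots,\gamma_n$ without triple points, whose union is connected and whose complementary components, the \emph{faces}, are disks. These curves need not be essential or in minimal position. If there are $V$ crossings and $F$ faces, then the union is a graph with $2V$ edges, and so
\begin{equation}\label{eq:euler}
F=V+\chi(\Sigma).
\end{equation}
The \emph{matrix} $\bk$ of the configuration has entries $k_{ij}=|\gamma_i\cap\gamma_j|$ for $i\neq j$. All our matrices are symmetric with integer entries, and their diagonals are ignored. The \emph{total} of $\bk$ is $\sum_{i<j}k_{ij}$, and $\bk$ is \emph{positive} if all $k_{ij}\ge1$.

A configuration is determined by a regular neighbourhood of its curves, whose boundary components correspond to the faces. Conversely, suppose that $n\ge2$ curves in general position on some surface have connected union. Capping off a regular neighbourhood of the union with disks gives a configuration with the same matrix. If the original surface is orientable of genus $g$, then the new one is orientable of genus at most $g$.

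\begin{lem}\label{lem:puncture}
Suppose that $\Sb$ carries a configuration of $n$ curves with $F$ faces and all $k_{ij}\le K$. Then $S$ has a $K$-filling set of at most $n$ curves in each of the following cases:
\begin{enumerate}
\item $F\ge p$, the curves form no bigon on $\Sb$, and none bounds a M\"obius band;
\item $F\ge p$ and all $k_{ij}\le1$;
\item $F=p$ or $F=p+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We shall place the punctures in distinct faces so that, on $S$, there is no bigon and no curve bounds a M\"obius band. This is enough. Indeed, if a curve bounded a disk with at most one puncture, then an arc of a curve crossing it would cut off a bigon. So the curves are essential, they are in minimal position, and they fill.

In case (1) any placement works. Case (2) is contained in case (1), since a bigon needs two crossings, and a curve crossing another exactly once is nonseparating. If $F=p$ we puncture every face. This works because a bigon or M\"obius band would contain a face.

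Suppose that $F=p+1$. Then $V=1-\chi(S)$, which is at least $2$, and at least $3$ if $\Sb$ is a sphere. Hence $V>\chi(\Sb)$, that is, $4V>2F$. So some face $Q$ has at least three corners, and we puncture all the other faces. A bigon whose interior meets the curves contains at least two faces, and any other bigon is a face with two corners. There is therefore no bigon on $S$.

It may still happen that a curve $\gamma$ bounds a M\"obius band $B$ in $S$. Then $Q$ is the only face in $B$. If there are $2a$ crossings on $\gamma$ and $v$ in the interior of $B$, then $\chi(B)=0$ shows that $B$ contains $a+v$ faces. Thus $a=1$ and $v=0$, and the other curves meet $B$ in a single nonseparating arc. Replace $\gamma$ by a core of $B$ crossing this arc once. The two halves of $Q$ are absorbed by the neighbouring faces, no entry of the matrix increases, and we are back in the case $F=p$.
\end{proof}

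\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section all surfaces are oriented, and we abbreviate $I_{g,K}$ to $I$. By \eqref{eq:euler}, a configuration has $F\equiv V\pmod 2$ and genus $(V-F+2)/2$. Its genus is thus at most $\lfloor (V+1)/2\rfloor$, with equality exactly when $F\le2$.

We often build a curve across a given neighbourhood by attaching bands. Let $R$ be a compact connected surface containing disjoint properly embedded arcs, which we call \emph{strands}. A band is always attached orientably, along small intervals about two ends of strands. If the two ends lie on different boundary components, the band merges these components. If they lie on the same component, the band splits it in two. Two ends are \emph{consecutive} if they bound an arc of $\partial R$ containing no other end. Consecutive ends remain so when bands are attached at other ends.

\subsection{The lower bound}

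Take a $K$-filling set of $n$ curves on $S$, in minimal position and without triple points. Since $\chi(S)<0$, it is a configuration on $\Sb$, and it has $F\ge\max\{p,1\}$ faces. By \eqref{eq:euler} we have $V\ge T$. If $K$ is even, this already gives $I(n)\ge T$.

Suppose that $K$ is odd. Let $G$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $k_{ij}$ is odd. We recall the argument of Malestein, Rivin and Theran \cite{MRT} bounding the cliques of $G$. Over $\mathbb F_2$, a square matrix of even size with zeros on the diagonal and ones elsewhere is its own inverse. So a clique on $2g+2$ vertices would give $2g+2$ independent classes in $H_1(\Sb;\mathbb F_2)$, which is impossible. By Tur\'an's theorem \cite{Tur}, a graph on $n$ vertices with no clique on $2g+2$ vertices has at most $t_{2g+1}(n)$ edges. Nonadjacent pairs have $k_{ij}\le K-1$, and hence
\[
T\le V\le (K-1)\binom n2+t_{2g+1}(n)=I(n).
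\]
In both cases $n\ge N$.

In the exceptional cases $T=3$, and either $K=1$ and $N=3$, or $K=3$ and $N=2$. A $K$-filling set of $N$ curves would then be a configuration of genus $2$ whose matrix is positive with total $3$. The next lemma, which is known \cite{AH,CCS}, rules this out, so that $n\ge N+1$.

\begin{lem}\label{lem:three}
A configuration whose matrix is positive with total $3$ has genus $1$ and three faces.
\end{lem}

\begin{proof}
Two of the curves cross an odd number of times, so the genus is not $0$. It remains to exclude $F=1$. Let $R$ be a neighbourhood of all the curves but the last, which meets $R$ in strands and is completed by bands. If one of these bands connects consecutive ends, it cuts off a boundary component carrying no ends, and then $F\ge2$.

If $n=3$, then $R$ is a one-holed torus with two strands whose ends alternate along $\partial R$, so both bands connect consecutive ends. If $n=2$, then $R$ is an annulus crossed by three strands, and any two ends on the same boundary circle are consecutive. We may thus assume that every band runs from one circle to the other. The bands then shift the three strands cyclically. This is the configuration of two straight curves on a torus, for which $F=3$.
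\end{proof}

\subsection{The upper bound}

The main tool is the following proposition, which we prove in Sections \ref{sec:add}--\ref{sec:inter}. When all the entries of $\bk$ are equal, the value of the largest genus was found in \cite{CCS}.

\begin{prop}\label{prop:range}
Let $\bk$ be a positive matrix with total $V$. The genera of the configurations with matrix $\bk$ form a nonempty interval of integers. The largest is $\lfloor (V+1)/2\rfloor$ if $V\neq3$, and is $1$ if $V=3$.
\end{prop}

\subsubsection{Adding a curve}\label{sec:add}

To \emph{join} two ends of different strands is to attach a band at these ends. The two strands and the core of the band then become one strand. When a single strand remains, we \emph{close} it with a last band.

\begin{lem}\label{lem:join}
Let $R$ have $b\ge1$ boundary components and $m\ge b$ strands, with an end on every boundary component. The strands can be joined and closed into one simple closed curve so that the resulting surface has at most three boundary components, and at most two if $m\ne b+1$.
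\end{lem}

\begin{proof}
Suppose first that $b\ge2$. As $2m>b$, some boundary component carries two ends. Choose an end on another component. At least one of the two ends belongs to a different strand from the chosen end, and we join it to the chosen end. This lowers both $b$ and $m$ by one, and the merged component still carries an end. Repeating this step, we reach a surface with connected boundary and $r=m-b+1$ strands. If $r=1$ we finish with two boundary components, and if $r=2$ with at most three. It remains to treat $r\ge3$, for which we make two observations.

\smallskip
(a) \emph{If the boundary is connected and $r\ge3$, there are two joins after which it is again connected.} Any end is nonconsecutive with $2r-3\ge3$ others, one of which lies on a different strand. Joining these two ends gives two boundary components, each carrying an end, and $r-1\ge2$ strands. Now merge the components as above.

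\smallskip
(b) \emph{If the boundary is connected, $r=2$, and the two ends of one strand are consecutive, we can finish with connected boundary.} The ends occur in the cyclic order $x,x',y,y'$, where $x,x'$ belong to one strand. Joining $x$ to $y$ puts $x'$ and $y'$ on different components, which the closing band merges.

\smallskip
If $r$ is odd, (a) reduces us to $r=1$. If $r$ is even, it reduces us to $r=4$. We show that in this case two joins lead to the situation of (b).

Choose consecutive ends $x$ and $y$. If they belong to one strand, apply (a) to the other three strands. Otherwise let $x'$ and $y'$ be the other ends of their strands, and let $\{z,z'\}$ and $\{w,w'\}$ be the ends of the two remaining strands. Note that two bands attached to a boundary circle at interleaved pairs of points leave it connected.

If $\{z,z'\}$ does not interleave with $\{x',y'\}$, we may name its points so that $\{x',z\}$ interleaves with $\{y',z'\}$, and we join these two pairs. We argue in the same way if $\{w,w'\}$ does not interleave with $\{x',y'\}$. If both pairs interleave with $\{x',y'\}$, we may name their points so that $\{z,w\}$ does too, and we join $x'$ to $y'$ and $z$ to $w$. In every case the boundary is connected, two strands remain, and one of them has the consecutive ends $x$ and $y$.
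\end{proof}

\subsubsection{The largest genus}

We show by induction on $n$ that every positive matrix is realized with $F\le3$, and with $F\le2$ if $V\ne3$. Together with Lemma \ref{lem:three}, this gives the largest genus in Proposition \ref{prop:range}.

Let $n=2$. If $k_{12}=1$, take two curves crossing once on a torus. If $k_{12}\ge2$, apply Lemma \ref{lem:join} to an annulus about $\gamma_1$ crossed by $k_{12}$ strands.

Let $n\ge3$, and number the curves so that the last row of $\bk$ has the largest sum, say $m$. Let $\bk'$ be the matrix of the first $n-1$ curves. Take a configuration for $\bk'$ given by induction, with $b$ faces, and let $R$ be a regular neighbourhood of its curves. For each $i<n$ we draw $k_{in}$ short strands across edges of $\gamma_i$. Joining and closing them produces a curve $\gamma_n$, and a configuration with matrix $\bk$. There are three cases.

\smallskip
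\noindent\emph{Case (1): the total of $\bk'$ is not $3$.} Here $b\le2$. If $b=2$, some edge separates the two faces, and positivity allows us to draw a strand across it. So we may assume that every boundary component carries an end. As $m\ge2$, Lemma \ref{lem:join} applies, and we need only check that $m\ne b+1$ when $V\ne3$.

If $n\ge5$, then $m\ge4$. If $n=4$, some entry of $\bk'$ exceeds $1$, so again $m\ge4$. If $n=3$, then $k_{12}$ is the least entry of $\bk$. Either $k_{12}\ge2$ and $m\ge4$, or $k_{12}=1$ and $b=1$. In the latter case $m=b+1$ forces $V=3$.

\smallskip
\noindent\emph{Case (2): $n=3$ and $k_{12}=3$.} Here $b=3$ and $k_{13},k_{23}\ge3$, so $m\ge6$. We draw a strand across each of the three edges of $\gamma_1$. Every face has a side on $\gamma_1$, so Lemma \ref{lem:join} gives $F\le2$.

\smallskip
\noindent\emph{Case (3): $n=4$ and $k_{12}=k_{13}=k_{23}=1$.} We may assume that $k_{34}\ge k_{14},k_{24}$. On $\mathbb R^2/\mathbb Z^2$, take
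\[
\gamma_1=\{y=0\},\qquad \gamma_2=\{x=0\},\qquad \gamma_3=\{y-x=\tfrac12\}.
\]
The faces are two triangles and a hexagon, and each edge separates a triangle from the hexagon. The edges $[0,\frac12]\times\{0\}$ and $\{0\}\times[0,\frac12]$ are adjacent sides of the hexagon, and they border different triangles. Draw a strand across each of these two edges, and draw the other strands anywhere on the required curves. As $m\ge3=b$, Lemma \ref{lem:join} gives $F\le2$ unless $m=4$.

If $m=4$, the other two strands cross $\gamma_3$, and the ends of the first two strands on the hexagon are consecutive. Join the other ends of the first two strands, which merges the two triangles. Then join the end of the third strand on a triangle to the end of the fourth strand on the hexagon. The boundary is now connected, and observation (b) gives $F=1$. This completes the induction.

\subsubsection{The intermediate genera}\label{sec:inter}

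Fix $V$ oriented disks, each containing two crossing diameters, such that $k_{ij}$ of the disks have their diameters labelled $i$ and $j$. Every configuration with matrix $\bk$ is obtained by attaching bands which, for each $i$, connect the diameters labelled $i$ into one cycle. Conversely, every such choice of bands gives a configuration with matrix $\bk$. The choice for the label $i$ is a cyclic ordering of the corresponding diameters, together with a direction on each.

Let $\sigma$ be the permutation of the $4V$ endpoints of diameters which moves each to the next one around its disk. Let $\alpha$ be the involution exchanging the two endpoints connected by each band. The faces correspond to the cycles of $\sigma\alpha$.

Suppose that $\gamma_i$ runs along one band from $u$ to $v$, and later along another from $u'$ to $v'$. Replace these by a band from $u$ to $u'$ and a band from $v$ to $v'$. The diameters labelled $i$ still form one cycle, in which the part between $v$ and $u'$ has been reversed. This \emph{reversal} multiplies $\alpha$ by $(u\,v')(v\,u')$. Multiplication by a transposition changes the number of cycles of a permutation by one. Hence $F$ changes by at most $2$, and the genus by at most $1$.

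Any two choices of bands for the label $i$ are related by reversals. To see this, keep one diameter fixed, bring the desired next diameter into place by a reversal, reverse that diameter alone if necessary, and continue. So any two configurations with matrix $\bk$ are connected by steps which change the genus by at most one. This proves Proposition \ref{prop:range}.\qed

\subsubsection{Configurations of small genus}

For $g\ge1$, view $\Sb$ as a regular $(4g+2)$-gon with opposite sides identified. The segments between midpoints of opposite sides give curves $\delta_1,\dots,\delta_{2g+1}$, any two of which cross once, at the centre (see \cite{MRT,Aou}).

A \emph{colouring} assigns to each of $1,\dots,n$ an element of $\{0,1,\dots,2g+1\}$. A positive matrix is \emph{compatible} with the colouring if $k_{ij}$ is odd exactly when $i$ and $j$ have distinct nonzero colours.

\begin{lem}\label{lem:small}
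A positive matrix compatible with a colouring is realized by a configuration of genus at most $g$.
\end{lem}

\begin{proof}
If $i$ has colour $c\neq0$, let $\gamma_i$ be the graph of $\theta\mapsto\varepsilon\sin(\theta+\theta_i)$ in an annulus about $\delta_c$, as in \cite{FP}. Here $\varepsilon$ is small and the $\theta_i$ are distinct modulo $2\pi$. For the indices of colour $0$, take distinct small translates of a circle about the centre of the polygon. Two of these curves cross once if they have distinct nonzero colours, and twice otherwise.

Perturb the curves to remove triple points. Any crossing can be locally replaced by three crossings of the same two curves, so we can raise the entries in steps of two until we reach the given matrix. Finally, cap off a regular neighbourhood.
\end{proof}

\begin{lem}\label{lem:sphere}
Let $n\ge2$, and let $K$ and $V$ be even with $(n-1)(n-2)<V\le K\binom n2$. The sphere carries a configuration of $n$ curves with $V$ crossings and all $k_{ij}\le K$.
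\end{lem}

\begin{proof}
If $V\ge n(n-1)$, start with $n$ generic great circles and add crossings in pairs as above. Otherwise $V=(n-1)(n-2)+2s$ with $1\le s\le n-2$. Take $n-1$ generic great circles, and let a round circle grow about a generic point until it crosses exactly $s$ of them.
\end{proof}

\subsubsection{The final step}

We now produce a $K$-filling set with at most $N$ curves, or at most $N+1$ in the exceptional cases. Note that $N\ge2$, and write $C=\binom N2$. If $K\ge2$, then $I(n)\ge n(n-1)$ for all $n$, so the minimality of $N$ gives
\begin{equation}\label{eq:window}
C\ \le\ (N-1)(N-2)+1\ \le\ T\ \le\ I(N)\ \le\ KC .
\end{equation}
The first inequality here is equivalent to $(N-2)(N-3)\ge0$.

\smallskip
\noindent\emph{Case (1): $g=0$.} Since $t_1=0$, we may lower $K$ by one if it is odd. Let $V$ be the even member of $\{T,T+1\}$. Lemma \ref{lem:sphere} gives a configuration of $N$ curves with $V+2\in\{p,p+1\}$ faces, and Lemma \ref{lem:puncture}(3) applies.

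\smallskip
\noindent\emph{Case (2): $g\ge1$ and $K=1$.} Suppose first that $N\ge2g+1$. Take $N$ curves in general position, consisting of disjoint parallel copies of each of $\delta_1,\dots,\delta_{2g+1}$, shared out as equally as possible. They have $t_{2g+1}(N)\ge T$ crossings. Their union is connected and contains $2g$ curves whose intersection matrix modulo $2$ is invertible. A regular neighbourhood therefore has genus $g$, and its complement consists of disks. By \eqref{eq:euler} there are at least $p$ faces, so Lemma \ref{lem:puncture}(2) applies.

Suppose next that $N\le2g$, so that $C=I(N)\ge T\ge2g-1$. Let $\bk$ be the $N\times N$ matrix with all entries equal to $1$. By Lemma \ref{lem:small}, with distinct nonzero colours, it is realized in genus at most $g$. If $N\ne3$, Proposition \ref{prop:range} shows that it is realized in genus $\lfloor(C+1)/2\rfloor\ge g$, and hence in genus exactly $g$. There are then at least $p$ faces, and Lemma \ref{lem:puncture}(2) applies. If $N=3$, then $g=2$ and $p\le1$, which is an exceptional case. The same argument then works with the $4\times4$ matrix.

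\smallskip
\noindent\emph{Case (3): $g\ge1$, $K\ge2$ and $p\le1$.} Here $T=2g-1$. By \eqref{eq:window} there is a positive $N\times N$ matrix with entries at most $K$ and total $T$. If $g\ne2$, Proposition \ref{prop:range} realizes it in genus $g$ with one face, and Lemma \ref{lem:puncture}(3) applies.

Let $g=2$. For $K\in\{2,3\}$ we need three curves. Take two straight curves crossing twice on a torus, so that there are two faces. Draw one strand across an edge separating the faces, and close it. The result has $V=3$ and $F=1$, so it has genus $2$, and Lemma \ref{lem:puncture}(3) applies.

For $K\ge4$ we need a filling pair with four crossings. Such pairs are well known \cite{AH}, and one is obtained as follows. Cross an annulus about $\gamma_1$ by four strands, numbered in cyclic order, and put $\rho=(1\,2\,3\,4)$ and $\tau=(1\,2\,4\,3)$. Connect the top of strand $i$ to the bottom of strand $\tau(i)$. The faces correspond to the cycles of $\tau^{-1}\rho^{-1}\tau\rho=(1\,4\,3)(2)$, so $F=2$ and the genus is $2$. All crossings have the same sign, so there is no bigon, and Lemma \ref{lem:puncture}(1) applies.

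\smallskip
\noindent\emph{Case (4): $g\ge1$, $K\ge2$ and $p\ge2$.} We first find a positive $N\times N$ matrix $\bk$, compatible with a colouring, with entries at most $K$ and total $V\in\{T,T+1\}$.

Suppose that $T\le2C-2$. By \eqref{eq:window} we have $2\le 2C-T\le 2N-3$. So there is an integer $s$ with $0\le s\le N-2$ such that $2C-(2s+1)\in\{T,T+1\}$. Give one index the colour $1$, one the colour $2$, $s$ indices the colour $3$, and the rest the colour $0$. Exactly $2s+1$ pairs have distinct nonzero colours, so the compatible matrix with entries in $\{1,2\}$ has the required total.

Suppose instead that $T\ge2C-1$. If $K$ is even, use only the colour $0$. If $K$ is odd, share out the colours $1,\dots,2g+1$ as equally as possible. Among compatible matrices with entries at most $K$, the least total is at most $2C\le T+1$, and the greatest is $I(N)\ge T$. The totals run between these in steps of two, so one of them is $T$ or $T+1$.

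By Lemma \ref{lem:small}, the matrix $\bk$ is realized in genus at most $g$. Since $V\ge T\ge2g$, we have $\lfloor(V+1)/2\rfloor\ge g$, and $g=1$ if $V=3$. By Proposition \ref{prop:range}, $\bk$ is therefore realized in genus exactly $g$. This configuration has $V+2-2g\in\{p,p+1\}$ faces, and Lemma \ref{lem:puncture}(3) completes the proof of Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:growth}]
We have $(1-\frac1r)\binom n2\le t_r(n)\le(1-\frac1r)\frac{n^2}2$, where the first inequality follows by averaging over all partitions into $r$ labelled parts. Hence $\kappa\binom n2\le I(n)\le\kappa n^2/2$ for all $n$, and
\[
\tfrac12\kappa(N-2)^2\le I(N-1)<T\le I(N)\le\tfrac12\kappa N^2 .
\]
This gives the bounds for $N$. In the exceptional cases the size is $4$ for $K=1$ and $3$ for $K=3$. The corresponding values of $2T/\kappa$ are $15/2$ and $15/7$, so the bounds hold there too.
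\end{proof}

\section{Filling nonorientable surfaces}\label{sec:nonor}

Once bands may be twisted, the genus can be raised one crosscap at a time. The following lemma is a standard device for graph embeddings (see \cite{Stahl}). It is useful here because twisting a band keeps the curves simple and transverse.

\begin{lem}\label{lem:twist}
Suppose that a matrix is realized by a configuration with $F$ faces, on a surface which may or may not be orientable. Then it is realized on a nonorientable surface by a configuration with $\max\{F-1,1\}$ faces.
\end{lem}

\begin{proof}
We remove the band about one edge from a regular neighbourhood of the curves, and reattach it with a half twist. The edge lies on a closed curve, so removing its band leaves a connected surface $R$.

If $F\ge2$, choose an edge separating two different faces. Then $R$ has $F-1$ boundary components, and the original band splits one of them. The twisted band does not split that component, and it forms a M\"obius band together with part of a collar of the component.

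If $F=1$, we may assume that the surface is orientable, and we choose any edge. Then $R$ has two boundary components, which the original band merges. The twisted band merges them as well, and the result is nonorientable.
\end{proof}

\begin{named}{Theorem \ref{thm:nonor}}
Let $S$ be a nonorientable surface with $h\ge1$ crosscaps, $p\ge0$ punctures and $\chi(S)<0$, and let $K\ge1$. A smallest $K$-filling set on $S$ has exactly $N$ curves, where $N$ is the least positive integer such that
\[
K\binom N2\ \ge\ h-2+\max\{p,1\}.
\]
\end{named}

\begin{proof}
As before, \eqref{eq:euler} shows that a filling set has at least $T=h-2+\max\{p,1\}$ crossings. This gives the lower bound. For the upper bound, note that $N\ge2$ and put $C=\binom N2$.

Let $K=1$. In the projective plane, $N$ lines in general position form a configuration with $C+1$ faces. Since $C+2-h\ge\max\{p,1\}$, applying Lemma \ref{lem:twist} $h-1$ times gives a configuration with $C+2-h$ faces. By \eqref{eq:euler} it lies on $\Sb$, and Lemma \ref{lem:puncture}(2) applies.

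Now let $K\ge2$. The minimality of $N$ again gives
\[
C\le(N-1)(N-2)+1\le T\le KC .
\]
If $p\le1$, take any configuration of $N$ curves whose matrix is positive, with entries at most $K$ and total $T=h-1$. Apply Lemma \ref{lem:twist} until the surface is nonorientable and there is one face. The Euler characteristic is then $1-T=2-h$, and Lemma \ref{lem:puncture}(3) applies.

If $p\ge2$, we begin with a configuration of $N$ curves with all $k_{ij}\le K$ and with $V\in\{T,T+1\}$. For even $K$, Lemma \ref{lem:sphere} provides one on the sphere. For odd $K$, we obtain one in the projective plane from $N$ lines by adding crossings in pairs, since this produces each of the totals $C,C+2,\dots,KC$. Apply Lemma \ref{lem:twist} $h$ times in the first case and $h-1$ times in the second. We obtain a configuration on $\Sb$ with $V+2-h\in\{p,p+1\}$ faces, and Lemma \ref{lem:puncture}(3) finishes the proof.
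\end{proof}

\end{document}
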